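# A short proof that discrete chain graph models of type IV are smooth

Claude

*Autonomous unpublished manuscript*

Chain graphs can be read as sequences of multivariate regressions, and the resulting Markov models are said to be of type IV. Drton proved that the discrete models of this type are smooth by first characterizing them through Möbius parameters of connected sets. This paper gives a direct proof. Each conditional independence in the model definition equates two distributions, and in one fixed system of coordinates on the probability simplex these equations are linear. Smoothness follows at once. Solving the linear system then gives Drton's characterization and dimension formula, for all chain graphs and all finite state spaces.

## 1. Introduction

A chain graph arranges random variables in blocks, with undirected edges within blocks and directed edges between them. In the multivariate regression interpretation of Cox and Wermuth [3], each block is a vector of joint responses to the earlier blocks. This is type IV in the classification of Drton [4]. The main result of [4] is that discrete type IV models are curved exponential families, so that the usual likelihood asymptotics apply. Examples in the same paper show that this can fail for types II and III.

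The known proofs first determine which parameters are free in the model and then deduce smoothness. The proof in [4] combines Möbius inversion with a theorem on bi-directed graphs from [5], and ends with the regular value theorem. The theorem in [5] is proved, for binary variables, by an induction over cells that rests on the global Markov property of such graphs. The proofs in [10, 14] depend on the smooth invertibility of marginal log-linear parametrizations [1]. A generalization to acyclic directed mixed graphs [6] requires partitioning vertex sets into so-called heads.

Closest to the present paper is the work on log-mean linear models. It was noted in [5], Section 4, that logarithms linearize the constraints on Möbius parameters. In [12, 13], a second Möbius transform is applied to these logarithms. Bi-directed graph models are then shown, with the help of [5], to be given by vanishing interactions and thus to be smooth. For binary responses and covariates, Proposition 4.1 and Theorem 4.2 of [9] express both kinds of independence used below as linear constraints on log-mean regression coefficients. See [7] for a survey of parametrizations, and [2, 11] for the toric structure of marginal independence models.

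Neither our coordinates nor the use of logarithms is therefore new. The simplification is to apply them directly to the statements that define the model. Any system of homogeneous linear equations defines a subspace, however redundant the system is, so the free parameters need not be known in order to prove smoothness. Moreover, the only property of the coordinates needed to translate a statement is that they determine a distribution. This removes both Möbius inversions, the induction over cells, the global Markov property and the regular value theorem. No result from the cited papers is assumed.

Section 2 defines the models, and Section 3 proves smoothness (Theorem 5, which contains Corollary 10 of [4]). In Section 4 we solve the linear equations and obtain Theorem 8 and Corollary 11 of [4]. Section 5 comments on the scope of the argument.

## 2. Chain graphs and the Markov property of type IV

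### 2.1. Chain graphs

Let $G=(V,E)$ be a chain graph, that is, a finite graph with directed and undirected edges and no semi-directed cycle. Its *chain components* $\tau\in\mathcal T$ are the connected components left when the directed edges are deleted. They are the nodes of an acyclic digraph $D$, in which $\tau\to\tau'$ if $G$ has a directed edge from $\tau$ to $\tau'$.

For $\sigma\subseteq\tau$, let $\mathrm{pa}_G(\sigma)$ be the set of vertices with a directed edge into $\sigma$. Let $\mathrm{Nb}_G(\sigma)$ consist of $\sigma$ and all vertices joined to $\sigma$ by an undirected edge. Two sets $\alpha,\beta\subseteq\tau$ are *non-adjacent* if they are disjoint and no edge joins them, that is, if $\beta\subseteq\tau\setminus\mathrm{Nb}_G(\alpha)$.

Write $\mathrm{pa}_D(\tau)$ for the union of the parents of $\tau$ in $D$, and $\mathrm{nd}_D(\tau)$ for the union of the components other than $\tau$ that cannot be reached from $\tau$ along a directed path. (The definitions of neighbors and non-descendants in [4] contain misprints; ours agree with the examples given there and with [10].) Order the components so that all edges of $D$ point forward, and let $\mathrm{pre}(\tau)$ be the union of those before $\tau$. For $\sigma'\subseteq\sigma\subseteq\tau$,

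$$\mathrm{pa}_G(\sigma')\subseteq\mathrm{pa}_G(\sigma)\subseteq\mathrm{pa}_D(\tau)\subseteq\mathrm{pre}(\tau)\subseteq\mathrm{nd}_D(\tau).\tag{2.1}$$

### 2.2. The Markov property

Let $X=(X_v\mid v\in V)$, where $X_v$ takes values in $[d_v]=\{1,\dots,d_v\}$. Put $\mathcal I_\alpha=\prod_{v\in\alpha}[d_v]$, and let $\Delta^o$ be the open simplex of positive distributions on $\mathcal I_V$. We write $p(i_\alpha)$ and $p(i_\alpha\mid i_\beta)$ for marginal and conditional probabilities.

**Definition 1** ([4]). The model $\mathbf P_{\mathrm{IV}}(G)$ consists of all $p\in\Delta^o$ such that, for all $\tau\in\mathcal T$ and $\sigma\subseteq\tau$,

$$\tau\perp\!\!\!\perp[\mathrm{nd}_D(\tau)\setminus\mathrm{pa}_D(\tau)]\mid\mathrm{pa}_D(\tau),\tag{C1}$$

$$\sigma\perp\!\!\!\perp[\tau\setminus\mathrm{Nb}_G(\sigma)]\mid\mathrm{pa}_D(\tau),\tag{C2b}$$

$$\sigma\perp\!\!\!\perp[\mathrm{pa}_D(\tau)\setminus\mathrm{pa}_G(\sigma)]\mid\mathrm{pa}_G(\sigma).\tag{C3b}$$

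The model is non-empty, since it contains the uniform distribution. The first lemma is the textbook factorization over an acyclic digraph [8], and we include the proof for completeness.

**Lemma 2.** *For $p\in\Delta^o$, condition* (C1) *is equivalent to each of*

$$p(i_\tau\mid i_{\mathrm{pre}(\tau)})=p(i_\tau\mid i_{\mathrm{pa}_D(\tau)})\qquad\forall\tau\in\mathcal T,\ \forall i\in\mathcal I_V,\tag{2.2}$$

$$p(i)=\prod_{\tau\in\mathcal T}p(i_\tau\mid i_{\mathrm{pa}_D(\tau)})\qquad\forall i\in\mathcal I_V.\tag{2.3}$$

**Proof.** By (2.1), (C1) implies (2.2), and the chain rule then gives (2.3). Assume (2.3), and let $W$ be a union of components that is closed under taking parents in $D$. Summing out the components outside $W$, from last to first, shows that $p(i_W)$ is the product of the factors in (2.3) with $\tau\subseteq W$. Dividing this identity for $W=\tau\cup\mathrm{nd}_D(\tau)$ by the one for $W=\mathrm{nd}_D(\tau)$ gives (C1). □

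We may thus condition on all earlier components; compare [10], Theorem 1.

**Lemma 3.** *A distribution $p\in\Delta^o$ lies in $\mathbf P_{\mathrm{IV}}(G)$ if and only if, for every $\tau\in\mathcal T$,*

$$\alpha\perp\!\!\!\perp\beta\mid\mathrm{pre}(\tau)\qquad\text{for all non-adjacent }\alpha,\beta\subseteq\tau,\tag{A}$$

$$\sigma\perp\!\!\!\perp[\mathrm{pre}(\tau)\setminus\mathrm{pa}_G(\sigma)]\mid\mathrm{pa}_G(\sigma)\qquad\text{for all }\sigma\subseteq\tau.\tag{B}$$

**Proof.** Both (C1) and the cases $\sigma=\tau$ of (B) imply (2.2), so we may assume (2.2). Then (C1) holds, and $X_\tau$ has the same conditional distribution given $X_{\mathrm{pre}(\tau)}$ as given $X_{\mathrm{pa}_D(\tau)}$. Hence (A) is equivalent to (C2b), and (B) to (C3b). □

## 3. Smoothness of discrete models of type IV

Let $\mathcal J_\sigma=\prod_{v\in\sigma}[d_v-1]$. For a real table $r$ on $\mathcal I_\alpha$, a set $\sigma\subseteq\alpha$ and $j_\sigma\in\mathcal J_\sigma$, let $r(j_\sigma)$ be the sum of the entries $r(i_\alpha)$ with $i_\sigma=j_\sigma$. The set $\mathcal J_\varnothing$ has one element, and $r(j_\varnothing)$ is the total of the table. The following fact is well known [2, 4, 5].

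**Lemma 4.** *The linear map $r\mapsto(r(j_\sigma)\mid\sigma\subseteq\alpha,\ j_\sigma\in\mathcal J_\sigma)$ is an isomorphism.*

**Proof.** For one variable, the map replaces the last entry of a vector by the sum of all entries, which is an invertible operation. In general, the map performs this operation along each variable in turn. □

Our coordinates are the Möbius parameters of [4], conditioned on all earlier components:

$$q(j_\sigma\mid x)=P(X_\sigma=j_\sigma\mid X_{\mathrm{pre}(\tau)}=x),\tag{3.1}$$

where $\tau\in\mathcal T$, $\varnothing\ne\sigma\subseteq\tau$, $j_\sigma\in\mathcal J_\sigma$ and $x\in\mathcal I_{\mathrm{pre}(\tau)}$. These numbers are positive, and we collect their logarithms in a vector $\lambda(p)\in\mathbb R^N$. We also set $q(j_\varnothing\mid x)=1$.

A model is a *curved exponential family* if it is a smooth embedded submanifold of the natural parameter space of $\Delta^o$. The natural parameters $\log[p(i)/p(i^0)]$, $i\ne i^0$, are smooth coordinates on $\Delta^o$, so this is the same as being such a submanifold of $\Delta^o$.

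**Theorem 5.** *The map $\lambda$ is a diffeomorphism from $\Delta^o$ onto an open set $U\subseteq\mathbb R^N$, and it takes $\mathbf P_{\mathrm{IV}}(G)$ onto the intersection of $U$ with a linear subspace $L$. In particular, $\mathbf P_{\mathrm{IV}}(G)$ is a curved exponential family.*

**Proof.** The chain rule $p(i)=\prod_\tau p(i_\tau\mid i_{\mathrm{pre}(\tau)})$ identifies $\Delta^o$ diffeomorphically with a product of open simplices, one for each pair $(\tau,x)$. By Lemma 4, the numbers (3.1) for a given pair are affine coordinates on the hyperplane of tables with total one, in which the corresponding simplex is open. Taking logarithms proves the first claim.

Condition (A) says that, given $X_{\mathrm{pre}(\tau)}=x$, the distribution of $(X_\alpha,X_\beta)$ equals the product of its two marginals. Condition (B) says that $X_\sigma$ has the same distribution given $X_{\mathrm{pre}(\tau)}=x$ as given $X_{\mathrm{pre}(\tau)}=y$, whenever $x$ and $y$ agree on $\mathrm{pa}_G(\sigma)$. Two distributions are equal exactly when their images under the map in Lemma 4 are equal. So (A) and (B) are equivalent to

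$$q(j_\alpha,j_\beta\mid x)=q(j_\alpha\mid x)\,q(j_\beta\mid x)\qquad\text{if }\alpha,\beta\subseteq\tau\text{ are non-adjacent},\tag{3.2}$$

$$q(j_\sigma\mid x)=q(j_\sigma\mid y)\qquad\text{if }\sigma\subseteq\tau\text{ and }x_{\mathrm{pa}_G(\sigma)}=y_{\mathrm{pa}_G(\sigma)},\tag{3.3}$$

for all $j_\alpha\in\mathcal J_\alpha$, $j_\beta\in\mathcal J_\beta$ and $j_\sigma\in\mathcal J_\sigma$. Lemma 4 also calls for the equations for subsets of $\alpha$, $\beta$ and $\sigma$. These are already listed, because subsets of non-adjacent sets are non-adjacent and because of the first inclusion in (2.1).

After taking logarithms, (3.2) and (3.3) are homogeneous linear equations. Let $L$ be their solution space. By Lemma 3, $\lambda(\mathbf P_{\mathrm{IV}}(G))=U\cap L$. □

**Example 6.** Let $G$ have the edges $1\to3$ and $2-3-4$, as in Figure 3 of [4], and let all variables be binary. The 15 coordinates are $\log P(X_1=1)$ and

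$$\lambda_{\sigma|x}=\log P(X_v=1\text{ for all }v\in\sigma\mid X_1=x),\qquad\varnothing\ne\sigma\subseteq\{2,3,4\},\quad x=1,2.$$

The model is given by

$$\lambda_{24|x}=\lambda_{2|x}+\lambda_{4|x}\quad(x=1,2),\qquad\lambda_{2|1}=\lambda_{2|2},\qquad\lambda_{4|1}=\lambda_{4|2},\qquad\lambda_{24|1}=\lambda_{24|2}.$$

The last equation follows from the other four, so the dimension is 11. A proof by the regular value theorem has to discard such redundant equations first. Here they matter only for counting the dimension.

## 4. Möbius parameters and dimension

We now solve (3.2) and (3.3). Let $\mathcal C(\tau)$ be the family of non-empty subsets of $\tau$ that induce connected subgraphs. For $\sigma\subseteq\tau$, let $K(\sigma)$ be the partition of $\sigma$ into the connected components of its induced subgraph. The *saturated Möbius parameters* of [4] are

$$\bar q(j_\sigma\mid z)=P(X_\sigma=j_\sigma\mid X_{\mathrm{pa}_D(\tau)}=z),\qquad j_\sigma\in\mathcal J_\sigma,\quad z\in\mathcal I_{\mathrm{pa}_D(\tau)}.$$

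**Theorem 7** ([4], Theorem 8). *A distribution $p\in\Delta^o$ lies in $\mathbf P_{\mathrm{IV}}(G)$ if and only if:*

(i) *$p$ satisfies (2.3);*

(ii) *$\bar q(j_\delta\mid z)=\prod_{\gamma\in K(\delta)}\bar q(j_\gamma\mid z)$ for all $\tau\in\mathcal T$, all disconnected $\delta\subseteq\tau$, and all $j_\delta$ and $z$;*

(iii) *$\bar q(j_\gamma\mid z)$ depends on $z$ only through $z_{\mathrm{pa}_G(\gamma)}$, for all $\tau\in\mathcal T$, all $\gamma\in\mathcal C(\tau)$ and all $j_\gamma$.*

**Proof.** We claim that a positive array $q$, whether or not it comes from a distribution, solves (3.2) and (3.3) if and only if

$$q(j_\sigma\mid x)=\prod_{\gamma\in K(\sigma)}\theta_\gamma(j_\gamma\mid x_{\mathrm{pa}_G(\gamma)})\tag{4.1}$$

for some positive arrays $\theta_\gamma$ on $\mathcal J_\gamma\times\mathcal I_{\mathrm{pa}_G(\gamma)}$, indexed by $\gamma\in\mathcal C(\tau)$, $\tau\in\mathcal T$. Given a solution, (3.3) allows us to define $\theta_\gamma(j_\gamma\mid x_{\mathrm{pa}_G(\gamma)})=q(j_\gamma\mid x)$. Splitting off one connected component at a time by (3.2) then yields (4.1). Conversely, (4.1) implies (3.2) because $K(\alpha\cup\beta)$ is the disjoint union of $K(\alpha)$ and $K(\beta)$ for non-adjacent sets. It implies (3.3) because $\mathrm{pa}_G(\gamma)\subseteq\mathrm{pa}_G(\sigma)$.

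By Lemma 2, both sides of the asserted equivalence imply (2.2), so we may assume (2.2) and hence (i). Then $q(j_\sigma\mid x)=\bar q(j_\sigma\mid x_{\mathrm{pa}_D(\tau)})$, and (ii) and (iii) together say that $q$ has the form (4.1). □

Taking $\sigma=\gamma$ in (4.1) shows that $q$ determines $\theta$. Thus (4.1) defines a linear isomorphism $\log\theta\mapsto\log q$ onto $L$. Since $U\cap L$ is non-empty and open in $L$, Theorem 5 and a count of the entries of $\theta$ give the parametrization and the dimension formula of [4].

**Corollary 8.** *The Möbius parameters*

$$\theta_\gamma(j_\gamma\mid i_{\mathrm{pa}_G(\gamma)})=P(X_\gamma=j_\gamma\mid X_{\mathrm{pa}_G(\gamma)}=i_{\mathrm{pa}_G(\gamma)})$$

*map $\mathbf P_{\mathrm{IV}}(G)$ diffeomorphically onto an open subset of Euclidean space, and*

$$\dim\mathbf P_{\mathrm{IV}}(G)=\sum_{\tau\in\mathcal T}\ \sum_{\gamma\in\mathcal C(\tau)}\Bigl(\prod_{v\in\gamma}(d_v-1)\Bigr)\Bigl(\prod_{w\in\mathrm{pa}_G(\gamma)}d_w\Bigr).$$

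Both $U$ and $L$ are Cartesian products over $\tau\in\mathcal T$. Hence the parameters of different chain components are variation independent, as stated in equation (3.8) of [4].

## 5. Discussion

The map $\lambda$ depends on $G$ only through the ordered partition of $V$ into chain components, and Lemma 4 linearizes each instance of (A) or (B) separately. The same proof therefore applies to any ordered partition and any list of statements of the forms $\alpha\perp\!\!\!\perp\beta\mid\mathrm{pre}(\tau)$ and $\sigma\perp\!\!\!\perp[\mathrm{pre}(\tau)\setminus\pi]\mid\pi$, where $\alpha,\beta,\sigma\subseteq\tau$, $\alpha\cap\beta=\varnothing$ and $\pi\subseteq\mathrm{pre}(\tau)$. The list need not come from a graph. The Markov properties of types II and III fall outside this class because they condition on variables within the response block.

If only smoothness is wanted, (3.1) may be replaced by the values of the conditional distribution functions, in the way that [11] uses distribution functions for marginal independence models. Lemma 4 then reduces to the familiar fact that a table is determined by its cumulative sums. We have used Möbius parameters because they also give Theorem 7 in its original form.

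## References

Where an arXiv identifier is given, numbered statements refer to the arXiv version.

[1] Bergsma, W.P. and Rudas, T. (2002). Marginal models for categorical data. *Ann. Statist.* **30** 140–159.

[2] Boege, T., Petrović, S. and Sturmfels, B. (2022). Marginal independence models. In *Proceedings of ISSAC '22*. ACM. arXiv:2112.10287.

[3] Cox, D.R. and Wermuth, N. (1993). Linear dependencies represented by chain graphs. *Statist. Sci.* **8** 204–218.

[4] Drton, M. (2009). Discrete chain graph models. *Bernoulli* **15** 736–753. arXiv:0909.0843.

[5] Drton, M. and Richardson, T.S. (2008). Binary models for marginal independence. *J. R. Stat. Soc. Ser. B* **70** 287–309. arXiv:0707.3794.

[6] Evans, R.J. and Richardson, T.S. (2014). Markovian acyclic directed mixed graphs for discrete data. *Ann. Statist.* **42** 1452–1482. arXiv:1301.6624.

[7] La Rocca, L. and Roverato, A. (2019). Discrete graphical models and their parameterization. In *Handbook of Graphical Models*. Boca Raton, FL: CRC Press.

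[8] Lauritzen, S.L. (1996). *Graphical Models*. Oxford: Oxford Univ. Press.

[9] Lupparelli, M. and Roverato, A. (2017). Log-mean linear regression models for binary responses with an application to multimorbidity. *J. R. Stat. Soc. Ser. C* **66** 227–252. arXiv:1410.0580.

[10] Marchetti, G.M. and Lupparelli, M. (2011). Chain graph models of multivariate regression type for categorical data. *Bernoulli* **17** 827–844. arXiv:0906.2098.

[11] Ponce-Carrión, F. and Sullivant, S. (2024). Marginal independence and partial set partitions. arXiv:2402.16292.

[12] Roverato, A. (2013). Dichotomization invariant log-mean linear parameterization for discrete graphical models of marginal independence. arXiv:1302.4641.

[13] Roverato, A., Lupparelli, M. and La Rocca, L. (2013). Log-mean linear models for binary data. *Biometrika* **100** 485–494. arXiv:1109.6239.

[14] Rudas, T., Bergsma, W.P. and Németh, R. (2010). Marginal log-linear parameterization of conditional independence models. *Biometrika* **97** 1006–1012.
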